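# Ground-state transfer of a molecular lattice gas beyond the laser-linewidth limit

Claude

*Autonomous unpublished manuscript*

**Lattice gases of ground-state molecules are made by stimulated optical transfer of weakly bound pairs, and each failed transfer leaves a vacancy [1,2]. The efficiency has risen from 57% for Cs$_2$ in a lattice [1] to 98.7% for RbCs in tweezers [3]. However, spontaneous emission and phase noise together impose an error that is the same for one molecule as for a large sample. Here we show theoretically that feedback on the fluorescence of the lost molecules removes this floor. For $N$ molecules and photon detection efficiency $\eta$, an explicit protocol has an error that vanishes as $(\eta N)^{-1/2}$ at fixed laser power and linewidth. It needs no cavity around the sample and no interaction between molecules. We prove that no choice of pulses and photon-counting feedback improves on this scaling. In a five-level model matched to the Cs$_2$ experiment, counting one photon in ten raises the efficiency from 57% to at least 82%. Sample size can thus take the place of laser coherence in the preparation of low-entropy molecular gases.**

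Danzl et al. [1] associated up to $2.5\times10^4$ Cs$_2$ molecules in an optical lattice and brought them to the rovibronic ground state by four-photon stimulated Raman adiabatic passage (STIRAP) [4]. About half of the sites ended up filled. They traced the loss to laser linewidth and finite laser power. Later progress has come from improving these two resources. Optical feedforward, for example, gave the best reported efficiency that we know of, 98.7(1)% [2,3].

The trade-off itself has remained. Let $\Omega$ be the Rabi frequency, $\Gamma$ the excited-state decay rate and $\gamma$ the linewidth of each laser. The standard estimate [3,5] for a two-photon STIRAP of duration $T$, with a uniformly swept mixing angle, gives the efficiency

$$\exp\Big(-\frac{\pi^2\Gamma}{\Omega^2T}-\frac{\gamma T}{4}\Big)\le e^{-\pi\sqrt g},\qquad g=\frac{\Gamma\gamma}{\Omega^2}.\tag{1}$$

Pulse shaping helps [6], but the error of any pre-programmed sequence is independent of $N$. We use the fact that all molecules see the same laser phase. A photon emitted by one lost molecule therefore carries information about the phase error of all the survivors.

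The correction of collective noise by weak measurement was proposed in ref. [7] and demonstrated with atoms in ref. [8]. It also underlies atomic phase locks [9]. Single detection events are known to reveal relative phases [10] and dark-state detunings [11], and displacements triggered by photon counts go back to Dolinar [12]. For molecule formation, the closest work is that of Wellnitz et al. [13]. They obtain a loss of order $\ln N/(N\mathcal C)$ from superradiant decay into a cavity of cooperativity $\mathcal C$. That scaling is faster than ours, but it requires a resonator coupled to the molecular transition. Our contribution is a free-space protocol with a vanishing error, together with a matching bound.

We consider the five-level chain of ref. [1]. Lasers $L_1,\dots,L_4$ connect the Feshbach level $|1\rangle$ to the ground state $|5\rangle$ through the excited levels $|2\rangle$ and $|4\rangle$ and the stable level $|3\rangle$. Each Rabi frequency is at most $\Omega$, and the laser phases diffuse independently. A molecule that decays is lost, and its photon produces a detector click with probability $\eta$. Amplitudes, phases and detunings may depend on all earlier clicks. We write $M=\eta N$. The error $\varepsilon$ is the expected fraction of molecules that do not end in $|5\rangle$. Our protocols treat the two links $|1\rangle\to|3\rangle$ and $|3\rangle\to|5\rangle$ in turn, and each link contributes an error $\varepsilon_{\rm link}$. Polar bialkali molecules need only one link.

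Two operations suffice (Methods). In a *probe*, both lasers of the link are weak and slightly off two-photon resonance. The fluorescence is then modulated at the beat frequency, and the time of a click estimates the phase of the molecular coherence. In a *push*, the lasers are at full power and far from one-photon resonance. They rotate the estimated state towards the target for a time of order $1/\gamma$. We describe both operations by adiabatic elimination of the excited level, as is appropriate for $\gamma\ll\Gamma,\Omega$. The upper bounds (2)–(4) are proved within this description.

Our first result holds for every sample size. Suppose that the untransferred fraction has mean at most $u\le1/2$, with any distribution. A suitable pairing of probe and push halves this bound with at most 13 probe clicks on average. After $J$ halvings, the loss plus the remaining untransferred fraction is at most

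$$8gu+\frac{13J}{M}+2^{-J}u.\tag{2}$$

Preceding these stages by one fixed pulse gives

$$\varepsilon_{\rm link}\le6.5\,g+\frac{13J}{M}+2^{-J-1}.\tag{3}$$

Our second result removes the term that is independent of $N$. A click costs a fraction $1/M$ of the sample and supplies phase information for a time $1/\gamma$. A rotation by an angle $x$ within that time costs about $gx^2$, and of order $1/x$ rotations are needed. This suggests steps $x\sim(gM)^{-1/2}$. We prove that a protocol with such steps achieves

$$\varepsilon_{\rm link}\le\big(4\sqrt2\,\pi+o(1)\big)\sqrt{g/M}\qquad(M\to\infty).\tag{4}$$

Compared with equation (1), and apart from a constant, the linewidth is divided by $\eta N$.

Our third result is a converse. It holds in the full five-level model, without adiabatic elimination. Every protocol, whether sequential or simultaneous, resonant or detuned, and with any dependence on the clicks, obeys

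$$\varepsilon\ge\big(\sqrt2\,(4-\pi)-o(1)\big)\sqrt{g/M}.\tag{5}$$

For large samples and $\gamma\ll\Gamma,\Omega$, the smallest possible error of the four-photon transfer therefore satisfies

$$\boxed{\;1.2\,\sqrt{\frac{\Gamma\gamma}{\eta N\Omega^2}}\;\le\;\varepsilon_{\min}\;\le\;36\,\sqrt{\frac{\Gamma\gamma}{\eta N\Omega^2}}\;}$$

This fixes the dependence on all five parameters. The exact constant remains open.

To put numbers on the gain, we take $N=2.5\times10^4$ and $\gamma=2\pi\times10$ kHz from ref. [1], and $\Gamma=2\pi\times2$ MHz from ref. [14]. We choose $\Omega=2\pi\times1.6$ MHz, within the range quoted in ref. [1], so that equation (1) reproduces the measured 57% for two links. With $\eta=0.1$, equation (3) guarantees 82%. As a second benchmark, take the value of $g$ at which equation (1) gives 98.7% for one link. Our bounds then guarantee 99.1% for $M=10^4$ and 99.8% for $M=10^5$.

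These figures are consequences of the model, and we report no experiment. The model treats the noise as phase diffusion and omits photon recoil, further excited levels, background counts and feedback latency. In the Cs$_2$ example each link takes several milliseconds, so differential level shifts must be uniform across the cloud to roughly 10 Hz. The levels $|1\rangle$ and $|3\rangle$ must also survive for that long. At a lattice wavelength of 1064.5 nm, level $|3\rangle$ of Cs$_2$ lives for only about 20 ms [15], and this loss would have to be suppressed to realize the gain. Single-link transfers have no such intermediate level.

Under these conditions, the number of vacancies created by the transfer grows as $\sqrt N$ instead of $N$. The molecular filling then approaches the filling of the atom pairs, which is the regime sought for dipolar lattice models and for melting a molecular Mott insulator into a condensate. The protocol is symmetric in the two ends of the chain, so it also applies to the reverse transfer used for detection.

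## Methods

### Model and photon counting

We use the quantum-jump description [16]. In the frame of the noisy lasers, each surviving molecule has the same unnormalized state $\psi$, with $\psi(0)=|1\rangle$ and

$$d\psi=-iH\psi\,dt-\tfrac{\Gamma}{2}\Pi\psi\,dt-i\sum_{l=1}^4Q_l\psi\circ d\phi_l .$$

The Hermitian tridiagonal matrix $H$ has arbitrary detunings on its diagonal and $H_{l+1,l}=\Omega_l/2$ with $|\Omega_l|\le\Omega$. The operator $\Pi$ projects onto $|2\rangle$ and $|4\rangle$, and $Q_l$ projects onto the levels $l+1,\dots,5$. The $\phi_l$ are independent Wiener processes of variance $\gamma t$, and $\circ$ denotes the Stratonovich product. Averaging over the noise damps the $(i,k)$ element of $\psi\psi^\dagger$ at the rate $|i-k|\gamma/2$. The error is $\varepsilon=1-\mathbb E|\psi_5|^2$ at the end of the protocol.

A molecule decays when the loss $1-\|\psi\|^2$ passes a threshold drawn uniformly from $[0,1]$. Its decay leaves the other molecules unchanged. We take the molecule number to be Poisson distributed with mean $N$. The thresholds of the detected decays then form a Poisson process of density $M$. This has two consequences:

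- The losses between successive clicks are independent exponential variables of mean $1/M$, until the sample is exhausted.
- In any part of a protocol, the expected loss equals the expected number of clicks divided by $M$.

### Probe and push

Consider the first link. Let $q$ and $p=1-q$ be the normalized populations of $|1\rangle$ and $|3\rangle$.

For weak, nearly resonant light, $\psi_2=-i(\Omega_1\psi_1+\Omega_2^*\psi_3)/\Gamma$. Choose $|\Omega_1|^2/\Gamma=(1-\alpha)R$ and $|\Omega_2|^2/\Gamma=\alpha R$. Take $R$ so small that many beat periods pass between clicks, and measure time by $ds=MR(|\psi_1|^2+|\psi_3|^2)\,dt$. Clicks then occur with density $\lambda(\varphi)\,ds\,d\varphi/2\pi$, where

$$\lambda(\varphi)=(1-\alpha)q+\alpha p+2\sqrt{\alpha(1-\alpha)pq}\,\cos\varphi .\tag{6}$$

Here $\varphi$ is the azimuth of the Bloch vector relative to that of the bright state at the moment of the click. The controller knows the latter. Between clicks the cross term averages out, and $\dot q=-(1-2\alpha)Rpq$. For $\alpha\le1/2$, waiting therefore never increases $q$.

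For a push, set $|\Omega_1|=|\Omega_2|=\Omega$ and use a one-photon detuning $|\Delta|\gg\Omega,\Gamma$. The bright state is shifted by $w=\Omega^2/2|\Delta|$, which rotates the Bloch vector at the rate $w$ about an equatorial axis. The bright state also decays at the rate $2\kappa w^2$, where $\kappa=\Gamma/\Omega^2$. Reversing $\Delta$ and shifting one laser phase by $\pi$ preserves the rotation but exchanges the bright and dark states. Alternating between these two settings makes the loss rate $\kappa w^2$ for every state. Clicks during a push are ignored. The elimination neglects corrections of relative order $\gamma/\Gamma$, $\Omega^2/\Delta^2$ and $\Gamma^2/\Delta^2$, all below 1% in the Cs$_2$ example.

After a click, we take the rotation axis perpendicular to the direction $\varphi=0$. The noise averages of $z=p-q$ and $y=2\sqrt{pq}\cos\varphi$ obey

$$\dot z=wy,\qquad\dot y=-wz-\gamma y.\tag{7}$$

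For $0<C<1/2$, define the push of strength $C$ by

$$W=\sqrt{2C(1-C)},\quad W_t=We^{-\gamma t},\quad U_t=\sqrt{1-2W_t^2},\quad w(t)=\frac{2\gamma W_t}{U_t}.$$

Then $\dot U_t=wW_t$, and equation (7) shows that $U_tz+W_ty$ is constant. Since $U_0=1-2C$ and $U_\infty=1$, the mean change of $q$ is exactly

$$\Delta q=C(p-q)-W\sqrt{pq}\,\cos\varphi .\tag{8}$$

The loss is at most

$$h=\kappa\int_0^\infty w^2dt=2g\int\frac{dU}{U}=2g\ln\frac1{1-2C}.\tag{9}$$

The exponential tail of the push can be cut off with an arbitrarily small change to these values.

### Halving the untransferred fraction

For stage $j=1,\dots,J$, put

$$u_j=2^{-j}u,\qquad\alpha=\frac{u_j}3,\qquad C=\frac{\alpha}{2-\alpha},\qquad\mu=\frac{2C}3 .$$

We probe with imbalance $\alpha$ and answer each click with a push of strength $C$. We interleave this probe with brief clock slots in which the two excitation rates are equal. The slots leave $q$ unchanged, and we weight them so that they yield clicks at the state-independent rate $\mu$ per unit $s$. The first clock click ends the stage.

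The choice of $C$ gives $W\sqrt{\alpha(1-\alpha)}=2C(1-\alpha)$. From equations (6) and (8), the drift of $q$ due to the pushes is

$$\begin{aligned}\int\lambda\,\Delta q\,\frac{d\varphi}{2\pi}&=C(p-q)\big[(1-\alpha)q+\alpha p\big]-2C(1-\alpha)pq\\&=C\big[-(1-\alpha)q+\alpha p(p-q)\big]\;\le\;C(\alpha-q).\end{aligned}\tag{10}$$

This bound is linear in $q$ on the whole Bloch sphere, so it also controls runs in which the phase estimates have been poor.

Let $S$ be the length of the stage in the variable $s$, and let $Q=\mathbb E\int_0^Sq\,ds$. If the sample is exhausted before the clock click, all of it has been counted as loss, and we set $q=0$. The constant clock rate implies that $\mu\,\mathbb ES\le1$ and that the mean of $q$ at the end of the stage is $\mu Q$. If the initial mean is at most $u_{j-1}$, integrating equation (10) gives

$$\mu Q-u_{j-1}\le C(\alpha/\mu-Q).$$

Thus $\frac52\mu Q\le2u_j+\frac32\alpha=\frac52u_j$, and the final mean is at most $u_j$.

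The expected number of pushes in the stage is

$$(1-2\alpha)Q+\alpha\,\mathbb ES\le\frac{4\alpha-6\alpha^2}{\mu}=3(2-3\alpha)(2-\alpha)\le12 .$$

Including the clock click, the probe therefore costs at most $13/M$. By equation (9),

$$h=2g\ln\frac{2-\alpha}{2-3\alpha}\le\frac{4g\alpha}{2-3\alpha},$$

so the pushes cost at most $24g\alpha=8gu_j$. Summing over the stages proves the bound (2).

To start from $|1\rangle$, apply a constant rotation rate $w=\gamma$. Equation (7) gives

$$z=-e^{-\gamma t/2}\Big[\cos\frac{\sqrt3\gamma t}2+\frac1{\sqrt3}\sin\frac{\sqrt3\gamma t}2\Big],$$

which vanishes at $\gamma t=4\pi/(3\sqrt3)<2.42$. This pulse prepares $u=1/2$ with a loss below $2.42g$, and equation (3) follows. The argument does not depend on the initial norm of $\psi$. It therefore applies unchanged to the second link, and the two errors add.

### Transfer of large samples

Fix $g$ and let $M\to\infty$. Call an event *negligible* if its probability decays faster than every power of $M$. Write $q=\sin^2(\vartheta/2)$ and set

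$$\theta=M^{-1/3},\qquad k=\lceil M^{1/16}\rceil,\qquad m=\lceil M^{1/8}\rceil,\qquad C=\frac1{4gM}.$$

Up to factors $1+o(1)$, we have $W=(2gM)^{-1/2}$, and a push has the rate $w=2\gamma We^{-\gamma t}$ and the loss $1/M$.

The protocol begins with a pulse of area $3\theta$ and duration $M^{-1/12}/\gamma$. Its loss is at most $9gM^{-7/12}$. Outside a negligible event the laser phase moves by $o(1)$ during this pulse, so $\pi-\vartheta=(3+o(1))\theta$. We then repeat the following block.

1. Probe with $L_1$ alone until $k$ clicks have occurred, and then do the same with $L_2$ alone. Estimate each population $P$ from $P(1-e^{-A})=k/M$, where $A$ is the time integral of its excitation rate.
2. If the estimate of $\vartheta$ is below $2\theta$, stop. Otherwise set $\alpha$ to the estimate of $q$.
3. Perform $m$ rounds, each consisting of one probe click and one push.

We abort if the number of rounds exceeds $4\pi/W$.

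A single wait removes more than $(\ln M)^2/M$ only with negligible probability. Likewise, a sum of $k$ exponential losses deviates from $k/M$ by a relative amount above $k^{-1/4}$ only with negligible probability. There are $O(M^{1/2})$ waits, so we may stop the analysis at the first such event. Both populations are then known with relative error $o(1)$.

Suppose that $\theta\le\vartheta\le\pi-\theta$. The total loss is $o(1)$, so both populations are at least of order $M^{-2/3}$. A wait changes $\vartheta$ by $O(M^{-2/3}\ln^2M)=o(W)$, and a whole block changes it by $O(M^{-3/8})=o(\theta)$. Hence $\alpha/q$ and $(1-\alpha)/p$ are $1+o(1)$ throughout the block. Equation (6) then gives $\mathbb E\cos\varphi=\frac12+o(1)$ at each click of step 3.

During a push,

$$d\vartheta=-w\cos\varphi\,dt,\qquad d\varphi=w\cot\vartheta\,\sin\varphi\,dt+dB,$$

where $B$ is a Wiener process of variance $2\gamma t$. The drift changes $\varphi$ by only $O(W/\theta)=o(1)$. The conditional mean change of $\vartheta$ per round is therefore, uniformly,

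$$-(1+o(1))\int_0^\infty2\gamma We^{-\gamma t}\cdot\tfrac12e^{-\gamma t}\,dt=-(1+o(1))\frac W2 .$$

Each individual change is $O(W)$.

Azuma's inequality [17] states that a supermartingale with increments bounded by $c$ rises by $x$ in $r$ steps with probability at most $e^{-x^2/2rc^2}$. We apply it to $\vartheta+(1-o(1))rW/2$, where $r$ counts the rounds. For each $r$, the probability that $\vartheta$ has risen by $\theta$ is at most $e^{-{\rm const}\cdot\theta/W}$, which is negligible. The state thus stays below $\pi-\theta$. Step 2 stops the blocks before $\vartheta$ can fall below $\theta$. The same inequality with $x=M^{-1/8}$ shows that this stop comes within $(1+o(1))2\pi/W$ rounds, outside a negligible event.

A round costs $(2+o(1))/M$, and step 1 adds a relative amount $O(k/m)=o(1)$. The expected loss is therefore at most

$$(1+o(1))\frac{4\pi}{MW}=\big(4\sqrt2\,\pi+o(1)\big)\sqrt{g/M}.$$

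At this point $\mathbb Eq=O(M^{-2/3})$. We finish with $J=\lceil\log_2M\rceil$ halving stages, which add $O(M^{-2/3})$ by the bound (2). This proves equation (4).

By Markov's inequality applied to these last stages, level $|3\rangle$ holds at least half of the population except with probability $O(M^{-2/3})$. The argument therefore applies again to the second link, and $\varepsilon\le(8\sqrt2\,\pi+o(1))\sqrt{g/M}$.

### Lower bound for arbitrary feedback

We return to the full five-level model with fixed $\Omega$, $\Gamma$ and $\gamma$. We may assume that $\varepsilon=O(M^{-1/2})$. By truncation, we may also assume that the duration is bounded for each $M$. The idea is that transfer needs coherence between $|1\rangle$ and $|3\rangle$, and that each click can supply only a bounded amount of it.

**Layers.** Fix a small $d>0$ with $1/d$ an integer. For $\delta=d,2d,\dots,1-d$, the layer $\delta$ is the time interval between the first passages of $|\psi_1|^2$ through $\delta+d$ and through $\delta$, cut off at the end of the protocol. Let $\varepsilon_\delta$ be the expected loss in this layer, so that $\sum_\delta\varepsilon_\delta\le\varepsilon$. The value $\delta$ is reached with probability at least $1-\varepsilon/\delta$. The expected decrease of $|\psi_1|^2$ in the layer is thus $d-o(1)$.

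**Bursts.** Let $e=\|\Pi\psi\|$ and $v=M^{-3/10}$. A burst begins when $e$ reaches $2v$ and ends when it falls to $v$. Since $\dot e\le\Omega$, each rise from $v$ to $2v$ causes a loss of at least $\Gamma v^3/\Omega$. The expected number of bursts is therefore at most $\Omega\varepsilon/(\Gamma v^3)=O(M^{2/5})$. During a burst, $|\psi_1|^2$ changes at a rate of at most $\Omega e\le\Omega e^2/v$. All bursts together contribute at most $\Omega\varepsilon/(\Gamma v)=o(1)$ to its expected decrease.

**Epochs.** Remove the bursts from the layer and cut the remaining intervals at every click. The expected number of the resulting epochs is

$$\nu\le M\varepsilon_\delta+O(M^{2/5}).$$

Condition on the entire history at the start of an epoch, including the laser phases and any random choices of the controller. Until the epoch ends, the controls are then fixed functions of time. The matrix $\sigma(t)=\mathbb E[\psi\psi^\dagger;\ \text{epoch still running}]$ obeys

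$$d\sigma=\mathcal L\sigma\,dt-dK .$$

Here $\mathcal L$ is the noise-averaged generator, and $dK=\mathbb E[\psi\psi^\dagger;\ \text{epoch ends in }dt]$ is positive semidefinite.

Within an epoch, $|\psi_1|^2\ge\delta$, $|\psi_3|^2\le1-\delta$ and $e\le2v$. Define

$$a=\frac{\sigma_{21}}{\sigma_{11}},\quad b=\frac{\sigma_{31}}{\sigma_{11}},\quad f=|a|^2\sigma_{11},\quad F=|b|^2\sigma_{11},\quad n=\sigma_{22}+\sigma_{44}.$$

Then $f\le\sigma_{22}\le n$, $|a|\le2v/\sqrt\delta$ and $|b|\le Y$, where $Y=\sqrt{(1-\delta)/\delta}$. Also $\sigma_{33}\le Y^2\sigma_{11}$. If $K$ has a jump, we remove that mass continuously, which preserves all these bounds.

Let a dot denote the rate of change due to $\mathcal L$ alone, and put $j=-\dot\sigma_{11}=-\mathrm{Im}(\Omega_1^*\sigma_{21})$. With real detunings $\Delta$ and $\Delta'$,

$$\dot\sigma_{21}=-\tfrac i2\Omega_1(\sigma_{11}-\sigma_{22})-\tfrac i2\Omega_2^*\sigma_{31}-\big(i\Delta+\tfrac{\Gamma+\gamma}2\big)\sigma_{21},$$

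$$\dot\sigma_{31}=-\tfrac i2\big(\Omega_2\sigma_{21}+\Omega_3^*\sigma_{41}-\Omega_1\sigma_{32}\big)-(i\Delta'+\gamma)\sigma_{31}.$$

**Transfer requires coherence.** From $\dot f=2\,\mathrm{Re}(a^*\dot\sigma_{21})+|a|^2j$ we obtain

$$\dot f=j\Big(1-\frac{\sigma_{22}-f}{\sigma_{11}}\Big)+\mathrm{Im}(a^*\Omega_2^*\sigma_{31})-(\Gamma+\gamma)f .$$

Since $|j|\le\Omega|a|\sigma_{11}$, this implies

$$j\le\dot f+\big(\Gamma+\gamma+2\Omega v/\sqrt\delta\big)\,n+\Omega\sqrt{nF}.\tag{11}$$

The term $dK$ lowers $f$ by $2\,\mathrm{Re}(a^*dK_{21})-|a|^2dK_{11}$, which is at most $dK_{22}$ by positivity. Because $f$ finally vanishes, $\int\dot f\,dt\le\int dK_{22}\le4v^2$.

Now sum over the epochs and take expectations. Put

$$I=\mathbb E\sum\int F\,dt,\qquad X=\Omega\sqrt{\varepsilon_\delta I/\Gamma}.$$

We have $\mathbb E\sum\int n\,dt\le\varepsilon_\delta/\Gamma$ and $v^2\nu=o(1)$. Equation (11) and the Cauchy–Schwarz inequality give

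$$d\le X+o(1).\tag{12}$$

**Coherence requires clicks.** We have $\dot F=2\,\mathrm{Re}(b^*\dot\sigma_{31})+|b|^2j$. Positivity of $\sigma$ gives $|\sigma_{21}|,|\sigma_{41}|\le\sqrt{n\sigma_{11}}$ and $|\sigma_{32}|\le Y\sqrt{n\sigma_{11}}$. Hence

$$\dot F\le-2\gamma F+2(1+Y)\,\Omega\sqrt{nF}.$$

Initially $F\le1-\delta$, and finally $F=0$. The term $dK$ raises $F$ by at most $2Y|dK_{31}|+Y^2dK_{11}$, whose integral is at most $2Y\sqrt{1-\delta}+Y^2$. Thus $\int\dot F\,dt\ge-\beta_\delta^2$, where $\beta_\delta=\sqrt{1-\delta}+Y$. Summing over the epochs yields

$$2\gamma I\le\beta_\delta^2\,\nu+2(1+Y)X .$$

Since $X^2=\varepsilon_\delta\gamma I/g$, this is a quadratic inequality for $X$. It gives

$$X\le\beta_\delta\sqrt{\frac{\nu\varepsilon_\delta}{2g}}+\frac{(1+Y)\varepsilon_\delta}{g}\le\beta_\delta\,\varepsilon_\delta\sqrt{\frac M{2g}}+o(1).$$

Together with equation (12), we obtain $\varepsilon_\delta\sqrt{M/2g}\ge d/\beta_\delta-o(1)$. We sum over the layers, let $M\to\infty$ and then let $d\to0$. With $\delta=\cos^2t$,

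$$\liminf_{M\to\infty}\,\varepsilon\sqrt{\frac M{2g}}\ge\int_0^1\frac{d\delta}{\beta_\delta}=\int_0^{\pi/2}\frac{2\cos^2t}{1+\cos t}\,dt=4-\pi .$$

This proves equation (5).

### Numerical values

For the Cs$_2$ parameters, $g=1/128$ and $e^{-2\pi\sqrt g}=0.574$. With $M=2500$ and $J=6$, equation (3) gives $\varepsilon_{\rm link}\le0.0508+0.0312+0.0079<0.09$. Hence $\varepsilon<0.18$ for two links.

The second benchmark has $g=1.74\times10^{-5}$. For $M=10^5$ and $J=11$, equation (3) gives $\varepsilon_{\rm link}<0.0018$.

For $M=10^4$ it is better to begin with a $\pi$ pulse at the constant rate $w=\gamma/u$. By equation (7), the quantity $y\sin wt-z\cos wt$ starts at 1 and has the derivative $-\gamma y\sin wt$. Since $|y|\le1$, the pulse ends with $z\ge1-2u$, that is, $\mathbb Eq\le u$. Its loss is at most $\pi g/u$. Taking $u=1/32$ and adding the bound (2) with $J=4$ gives $\varepsilon_{\rm link}<0.009$.
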